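# Optimal Routing in Meshes with Faulty Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message must travel from a source to a target of known position in a two-dimensional mesh, an unknown set of whose nodes is faulty. Let $h$ be the length of a shortest fault-free path and $p$ the total perimeter of the faulty regions. Flooding takes time $O(h)$ but may send $\Theta(h^2)$ messages. Following a single path around the faulty regions takes $O(h+p)$ messages, but may take as many rounds. The best previous algorithm with time $O(h)$, due to Rührup and Schindelhauer (2006), sends $O(h+p\log^2 h)$ messages.

We show that there is no asymptotic trade-off between the two measures. We give a deterministic distributed algorithm that takes time $O(h)$ and sends $O(h+p)$ messages of $O(\log h)$ bits each. It needs no preprocessing, no knowledge of $h$ or $p$, and no assumption on the shape of the faulty regions. Both bounds are worst-case optimal.

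**Keywords:** online routing, mesh, faulty nodes, message complexity.

## 1 Introduction

**The background and the problem.** In position-based routing, the sender knows where the destination is but not which parts of the network are usable. Trying many paths in parallel saves time, while trying few saves energy. We ask whether both savings can be obtained at once.

We use the faulty mesh model of Rührup and Schindelhauer [12, 13]. The network is the grid $\mathbb Z^2$ with an arbitrary set of faulty nodes removed. A working node knows which of its four neighbors work, and has memory and a timer. Computation proceeds in synchronous rounds. Every message crosses a link in one round, and links have no capacity limit. Initially only the source $s$ is active, and it knows the position of the target $t$ relative to itself.

Let $G$ be the component of $s$. We assume that it contains $t$, at graph distance $h\ge2$ from $s$. The *perimeter* $p$ is the number of working nodes with a faulty node among the eight surrounding them. The *time* of an algorithm is the number of rounds until $t$ is reached. Its *traffic* is the total number of messages sent over links, including those sent after $t$ is reached.

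The *combined comparative ratio* [12] is the larger of time$/h$ and traffic$/(h+p)$. The upper bound $O(\log^2h)$ of [13] left open whether this ratio can be constant.

**Our results.** We give a deterministic algorithm with time $O(h)$ and traffic $O(h+p)$, using messages of $O(\log h)$ bits. Thus the optimal combined comparative ratio is $\Theta(1)$. Only faults within distance $O(h)$ of the source contribute to the traffic, so it is also $O(h^2)$.

Examining the neighborhood of a long barrier at every scale costs a logarithmic factor. Our algorithm returns to a small scale only when an attempt to move to a larger one fails. We show that the total size of the failed attempts, over all scales, is $O(h+p)$, and that they also pay for the successful ones.

Our constants are very large. Obtaining the same bounds with practical constants remains open.

**Related work.** Single-path strategies that follow obstacle boundaries go back to the Bug algorithms of Lumelsky and Stepanov [11]. They give time and traffic $O(h+p)$, and this traffic is optimal [12, 13]. As a function of $h$ alone, the worst-case cost of geometric routing is $\Theta(h^2)$ [10]. A single traveller cannot achieve constant stretch: on a grid with $k$ blocked edges, the optimal deterministic ratio is $\Theta(\sqrt k)$ [3].

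Rührup and Schindelhauer obtained a sublinear combined ratio in [12], and then time $O(h)$ with traffic $O(h+p\log^2h)$ in [13]. We know of no later improvement. Other work changes the model, for example by assuming random faults [1], or by allowing preprocessing over long-range links [4].

Several of our tools come from earlier work. Square frames, and a slow search preceded by fast exploration, are used in [13]. Charging the squares of a hierarchical subdivision to obstacles is used for robot exploration by Czyzowicz, Ilcinkas, Labourel and Pelc [5]. The principle that a curve of finite length is flat at most places and scales is due to Jones [9], and we prove the version needed here for disconnected boundaries. We also use one-dimensional persistence [6], farthest-first orderings [7], long-path decompositions [2], and Crofton's formula [8].

## 2 Linear time

Place $s$ at the origin. Until Theorem 3.1 we assume that $G$ is finite. Distances are Euclidean, except that $d$ denotes graph distance in $G$.

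A *hole* is a face of the plane graph $G$ other than a bounded unit square. A position on its boundary walk is a *corner*. The perimeter of a hole is the length of this walk, and these perimeters sum to at most $4p$. The diameter of a hole is that of its boundary. Its *pole* is its lexicographically first boundary node. For a grid point $u$, let $u^*=u$ if $u\in G$, and otherwise let $u^*$ be the pole of the hole containing $u$.

Pushing a boundary walk into its hole by $\ell_\infty$-distance $1/4$ gives a simple closed curve, its *shadow*. Shadows are disjoint from $G$ and from each other. Each corner is joined to its shadow by a short segment meeting no other shadow.

Let $K=10^{10}$. Choose a power of two $B$ sufficiently large in terms of $K$, and then an integer $\Lambda$ sufficiently large in terms of $B$. Put $r_j=B^j$. The notation $O_K$ indicates a constant independent of $B$ and $\Lambda$.

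For $j\ge1$ we use the following objects of *level* $j$.

- A *line* is a horizontal or vertical line whose coordinate is divisible by $r_j$ but not by $4r_j$.
- A *site* is a point with both coordinates congruent to $2r_j$ modulo $4r_j$.
- A *step* is a directed segment of such a line, of length at most $r_j$, whose ends have coordinates divisible by $r_{j-1}$. It is *full* if it joins consecutive multiples of $r_j$.

At level $0$, the lines, sites and steps are all grid lines, points and edges. A step of level $0$ *passes* if it is an edge of $G$. Other steps are executed as follows by an *agent*, that is, a message moving from node to node.

> **Procedure Step**$(u,v)$, of level $j\ge1$, started at $u^*$
>
> 1. Follow the segment $uv$ along edges of $G$. On completing it, *pass*.
> 2. Whenever the segment enters or starts in a hole $F$, walk around $F$ for at most $r_j$ edges.
> 3. If the walk does not close, or its orientation shows that $F$ is unbounded, return and *land* at the corner where the segment entered $F$. If the segment started inside $F$, abort instead.
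> 4. Otherwise add the perimeter of $F$ to a counter, and abort if the counter exceeds $r_j$.
> 5. If $v\in F$, go to the pole and pass. Otherwise follow the boundary to the point where the segment last leaves $F$, and continue.

Omitting the exploratory moves of line 2 leaves the *walk* of the step. It has length at most $2r_j$, and it ends at $v^*$ if the step passes. Its distance from the segment never exceeds the largest diameter of a bypassed hole, which is at most $r_j/2$.

A *route* is a sequence of consecutive steps, executed until one does not pass. Each step of level $i$ contributes $2r_i$ to its *cost*. Agents leave pointers at nodes in order to retrace their moves.

An agent landing at an unlabeled corner starts a *trail*, named after that corner. The trail labels successive corners of the boundary walk, keeping the hole on its right and advancing once every two rounds. It stops before the first corner that is already labeled. Thus each corner is labeled at most once.

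For each $i\ge1$ and each coordinate, list the multiples of $r_i$ attained by that coordinate along the trail, omitting immediate repetitions. The trail makes a *turn of level $i$* whenever a new entry completes a pattern $m,m',m$. The label of a corner consists of the name of the trail and the sum $\Phi$ of $r_i^2$ over all turns made so far, at all levels.

Let $q$ be a site of level $j\ge1$, and put $r=r_j$. By the *square of radius $\rho$* we mean the axis-parallel square centered at $q$ with side $2\rho$. The site $q$ *covers* the points in the square of radius $(10^6+3)r$. A site of level $0$ covers only itself.

The *spoke* of $q$ is the route of full steps going up from $q$ for distance $2\cdot10^6r$. Suppose it passes, and let $\rho\in\{1001r,10^6r\}$. From the midpoint of the top side of the square of radius $\rho$, try to go once around the square by full steps, in each direction. We obtain a *sealed ring* in two cases.

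- One route passes. The ring is its closed walk.
- Both routes land off the top side, and the two landing corners have the same trail name and values of $\Phi$ differing by less than $r^2$. The ring is the union of the two walks.

The same definitions apply with any of the four directions in place of "up".

> **Procedure Test**$(q)$ succeeds if all of the following hold.
>
> 1. The site $q$ does not cover $t$.
> 2. The four full steps leaving $q$ pass.
> 3. For some direction, the spoke passes and both rings are sealed.

**Lemma 2.1.** *A sealed ring of radius $\rho$ meets every path in $G$ from $q^*$ to a node outside the square of radius $\rho+3r$.*

**Proof.** A closed ring stays within $r/2$ of its square and winds once around $q^*$, which proves the claim in this case.

Otherwise the ring is a walk $\Pi$ between two landings. Consider the part of the trail between them. Suppose a coordinate on it exceeded both end values by $2r$. The largest multiple of $r$ attained would be preceded and followed by the next smaller multiple. This is a turn of level $j$, which the condition on $\Phi$ excludes. The same holds for minima, so this part of the trail lies in the square of radius $\rho+2r$.

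Let $\beta$ be its shadow, joined to the two landings. The closed curve $\Pi+\beta$ meets $G$ only in $\Pi$, and has winding number zero outside the square of radius $\rho+3r$. It remains to show that it winds around $q^*$.

Let $\lambda$ join the landings along the three sides of the square other than the top. Then $\Pi+\lambda$ winds once around $q^*$. The walk of the spoke joins $q^*$ to a distant point and avoids both $\beta$ and $\lambda$. Hence $\beta-\lambda$ has winding number zero around $q^*$, and $\Pi+\beta$ winds once around it. $\square$

The algorithm opens *cells*, at most one for each level and site. For a cell $c$ of level $i$ at site $q$, write $r(c)=r_i$ for its *size* and $\tau(c)$ for its opening time. Its *hub* is $q^*$, where its opening is recorded. Its *parent* is the cell that opened it.

For $i\ge1$, the *fence* of $c$ is its inner ring. Its *anchors* are the nodes $u^*$ for the sites $u$ of level $i$ reached along its outer ring. Every node of that ring is within graph distance $8r_i$ of an anchor. The *body* of $c$ consists of the walk from the parent's hub, the walk of the spoke, and both rings.

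For $i=0$, the anchors are the neighbors of the hub, and the body consists of the edges to them. Every body is connected and has at most $Kr(c)$ edges.

> **Algorithm Route.** Open the cell of level $0$ at $s$. Every cell $c$, of level $i$, acts as follows.
>
> 1. Wait until time $\tau(c)+\Lambda r_i$.
> 2. Traverse the body. If it meets a fence mark of level greater than $i$, stop.
> 3. *Survey:* try every route from the site of $c$ with steps of levels $i$ and $i+1$ and cost at most $Kr_{i+1}$.
> 4. Run Test$(q)$ for each site $q$ of level $i+1$ reached by a passing route of cost at most $100r_{i+1}$.
> 5. If a test succeeds, choose one such $q$. Unless its cell is already open, open it and mark its fence with its level, starting where the fence leaves the spoke. Then stop.
> 6. If the survey met a fence mark of level greater than $i+1$, stop.
> 7. *Restart:* open the cell of level $0$ at every anchor where it is not yet open.

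A survey has a bounded number of routes, and includes those used by the tests. One agent executes lines 2–7 in $O(r_i)$ moves, with a constant independent of $\Lambda$. We take $\Lambda$ large enough that this is at most $\Lambda r_i$. Each child of $c$ is therefore opened between times $\tau(c)+\Lambda r(c)$ and $\tau(c)+2\Lambda r(c)$.

Define the *successors* of $c$ according to its last action. In lines 2 and 6, the successor is the owner of the fence. In line 5, it is the cell at $q$. In line 7, the successors are the cells of level $0$ at the anchors. A successor need not be a child, but it is open by time $\tau(c)+2\Lambda r(c)$.

If $c$ does not restart, its successor $c'$ has higher level, and

$$d(\operatorname{hub}c,\operatorname{hub}c')\le 2\cdot10^4\,r(c').\tag{1}$$

Indeed, the fence of $c'$ lies within graph distance $18018\,r(c')$ of its hub, and $c$ meets it within graph distance $r(c')$ of its own hub. In line 5 the distance is at most $100r(c')$.

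**Lemma 2.2.** *For every cell $c_0$ and node $y\in G$, there is a sequence $c_0,\dots,c_m$, each cell a successor of the preceding one, such that the site of $c_m$ covers $y$ and*
$$\sum_{k<m}r(c_k)\le d(\operatorname{hub}c_0,y).$$

**Proof.** Put $\delta(c)=d(\operatorname{hub}c,y)$ at level $0$, and $\delta(c)=d(\operatorname{hub}c,y)-10^5r(c)$ at other levels. If the site of $c$ does not cover $y$, then $\delta(c)\ge r(c)$. It suffices to find, for such $c$, a successor $c'$ with $\delta(c')\le\delta(c)-r(c)$.

If $c$ does not restart, this follows from (1) and $r(c')\ge Br(c)$. If $c$ restarts and has level $0$, take the next node on a shortest path to $y$. Otherwise a shortest path from the hub to $y$ meets the outer ring, by Lemma 2.1. Some anchor is then closer to $y$ than the hub by at least $(10^6-9)r(c)$ in graph distance, and we take its cell. $\square$

**Theorem 2.1.** *Algorithm Route reaches $t$ at a time $T\le2\Lambda h$. It can be stopped everywhere at time $4T$, without changing its execution before then, at a constant-factor increase in traffic. Its messages have $O(\log h)$ bits.*

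**Proof.** Apply Lemma 2.2 to the initial cell and $y=t$. By the first condition of Test, the last cell is the cell of level $0$ at $t$. Its opening time $T$ is at most $2\Lambda h$.

At time $T$, the target floods the deadline $4T$ over all links used by the algorithm, including links first used later. This costs at most two messages per link. Messages carry the current time, and nodes act normally until the deadline.

Every agent, trail or timer existing at time $\tau$ descends from $s$ through a chain of at most $\tau/2$ link traversals, because cells and trails wait before they move. Hence the deadline reaches $s$ by time $3T/2$. It reaches the $k$-th node of any such chain by the later of time $3T/2+k$ and the arrival of the chain itself. So every node active at time $4T$ knows the deadline.

An agent carries a constant number of integers of size polynomial in $h$. A trail also needs the last two entries of each of its lists. Given its position, these take $O(1)$ bits per level. All levels with $r_i>4T$ have the same state, so $O(\log h)$ bits suffice. $\square$

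## 3 Linear traffic

We analyze the execution without the deadline, but count only cells opened by time $4T$. Call a cell *restarting* if it begins line 7 by that time, and let $R$ be the sum of the sizes of the restarting cells. If a cell of level $j$ is counted, or a cell of level $j-1$ is restarting, then the wait in line 1 gives

$$r_j\le8Bh.\tag{2}$$

Trails cause traffic $O(p)$, and each cell $c$ causes traffic $O(r(c))$. We first show that it suffices to bound $R$.

**Lemma 3.1.** *The sizes of the counted cells sum to $O(h+R)$.*

**Proof.** The counted cells form a tree under the parent relation. Give a restarting cell weight equal to its size, and every other cell weight zero. Fix $j\ge1$, put $r=r_j$, and let $N_j$ be the number of restarting cells of level at least $j$.

Consider a downward path of cells of level less than $j$, with total weight $w$. Each non-restarting cell except the last is followed by a cell $B$ times larger. Thus the sizes on the path sum to at most $2w+2r_{j-1}$.

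For a cell $c$ of level $j$, take the maximal such path ending at its parent. If its weight is less than $r/K$, the hub of $c$ is within $105r$ of the hub of its first cell. That hub is $s$ or an anchor of a restarting cell of level at least $j$. There are $O(1+N_j)$ such cells $c$.

Otherwise let $u(c)$ be the first cell of the shortest suffix of the path with weight at least $r/K$. The sizes on this suffix sum to at most $5r/K$. Hence the hubs of $u(c)$ and $c$ are at graph distance at most $105r$, and the fence of $c$ is complete by time $\tau(u(c))+10\Lambda r/K$.

Let $S(c)$ consist of $u(c)$ and its descendants along paths of cells of level less than $j$. We claim that all their hubs are within $2000r$ of the hub of $c$.

Suppose one is not. By Lemma 2.1, on the path from $u(c)$ to the parent of that cell there is a cell $v$ whose body meets the fence of $c$. The fence is at least $895r$ from the hub of $u(c)$. So the sizes from $u(c)$ to $v$ sum to at least $895r/K$, and $v$ begins line 2 no earlier than $\tau(u(c))+895\Lambda r/K$. It finds the fence and stops. This is impossible, since $v$ has a child.

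Select a constant fraction of these cells $c$ with hubs more than $10^4r$ apart. Their sets $S(c)$ are disjoint. If $u(c)$ has a restarting descendant of level at least $j$, choose a topmost one. The nearest ancestor of that descendant with level less than $j$ lies in $S(c)$, so the descendant determines $c$. This accounts for at most $N_j$ selected cells.

For the remaining selected cells, all descendants of $u(c)$ of level less than $j$ lie in $S(c)$. Consequently no such $u(c)$ is an ancestor of another.

Partition the tree into downward paths, always continuing to a child with the heaviest downward path. This partition does not depend on $j$. The remaining cells $u(c)$ lie on distinct paths, each of weight at least $r_j/K$. If $M_j$ is the number of paths of at least that weight, there are $O(1+N_j+M_j)$ cells of level $j$.

By (2) and geometric summation,
$$\sum_j r_j(1+N_j+M_j)=O(h+R).$$
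Finally, there are $O(1+R)$ cells of level $0$. $\square$

To bound $R$, put $\varepsilon=B^{-6}$ and place weighted points, called *charges*, as follows. Several charges may occupy the same point.

- **(a)** The nodes $s$ and $t$ get weight $8Bh$. Each boundary node of a hole gets weight $1$. The pole of each hole gets its diameter.
- **(b)** Both ends of each trail get the number of corners of that trail.
- **(c)** Fix a boundary walk and a function $f\in\{x,-x,y,-y\}$ of the coordinates. For each integer $m$, every maximal proper subwalk on which $f>m$ gives one unit to its first corner maximizing $f$. The units at one corner, for one $f$, form a charge called a *peak*.
- **(d)** Each turn of level $i$ gets weight $r_i$, at the corner where it is made.
- **(e)** A step of level $i\ge1$ is *dirty* if the bounded holes of diameter less than $r_i$ that meet it have total perimeter greater than $r_i$. Its start gets weight $r_i$.
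- **(f)** A site of level $i\ge1$ is *crooked* if, within distance $200Kr_i$ of it, the boundaries of the holes of diameter at least $\varepsilon r_i$ do not all lie within $\varepsilon r_i$ of one straight line. It gets weight $r_i$.

If $f$ exceeds both end values of a subwalk by $w>0$, then its first maximum on that subwalk carries a peak of weight at least $w$.

**Lemma 3.2.** *The charges have total weight $O(h+p)$.*

**Proof.** This is immediate for (a), and holds for (b) because trails are disjoint. In (c), each unit corresponds to a different edge traversal, namely the one entering its subwalk.

A turn of level $i$ is an excursion containing a peak of weight at least $r_i$. Excursions of the same level and direction have disjoint interiors. A peak of weight $w$ therefore accounts for at most $\sum_{r_i\le w}r_i\le2w$ in (d).

A line of level $i$ is at distance at least $r_i$ from every parallel line of higher level. So for each hole and each of the two directions, there is at most one level $i$ at which the hole has diameter less than $r_i$ and meets a line. At that level it meets $O(B^2)$ steps. This bounds (e).

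For (f), consider a crooked site of level $i$ and put $r=r_i$. Among the boundary points in its definition, take a farthest pair and a point farthest from their line. These three points are pairwise at least $\varepsilon r$ apart, and the third is at least $\varepsilon r$ from the line through the other two. From each point follow the boundary until it first reaches distance $\varepsilon r/4$. This gives three arcs, pairwise at least $\varepsilon r/2$ apart.

A line crossing the chord of an arc meets the arc. The three chords are not all collinear, so the lines crossing at least two of them have positive motion-invariant measure. After scaling by $1/r$, this measure is a continuous function on a compact set of configurations. It is therefore $\Omega(r)$ before scaling. Say that these lines *witness* the site.

Consider a line meeting the hole boundaries in $n<\infty$ points. Order these points farthest-first, and let $\delta_k$ be the distance of the $k$-th from its predecessors, with $\delta_1=\infty$. The points with $\delta_k\ge\varepsilon r/8$ form a prefix, and every point is within $\varepsilon r/8$ of this prefix.

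If the line witnesses the site, two distinct points of the prefix lie within $202Kr$ of the site. The later one satisfies $\varepsilon r/8\le\delta_k\le404Kr$. A fixed point can play this role for only $O(1)$ sites over all levels. Thus the line witnesses $O(n)$ sites.

By Crofton's formula, the integral of $n$ over all lines is a constant multiple of the length of the union of the boundaries. Integration bounds (f) by $O(p)$. $\square$

Call a site $z$ of level $j-1$ *light* if the weights $w$ of the charges within distance $100Kr_j$ of $z$ satisfy

$$\sum\min(w,r_j)^2<\varepsilon^2r_j^2.\tag{3}$$

We will show that a cell at a light site does not restart. Through Lemma 3.6, fix such a cell $c$, with site $z$. Put $r=r_j$ and $r'=r_{j-1}$, and assume (2).

Within distance $100Kr$ of $z$, every charge has weight less than $\varepsilon r$, and the squared weights sum to less than $\varepsilon^2r^2$. In particular, this disc contains neither $s$, nor $t$, nor a dirty step of level $j-1$ or $j$. Call a hole *large* if its diameter is at least $\varepsilon r$. The poles of large holes lie outside the disc. The unbounded hole is large, since $s$ is far from the hub of $c$.

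Let $U$ be the set of nodes joined to the hub of $c$ by paths of $G$ within distance $10Kr$ of $z$. Suppose no large hole has a corner in $U$. Then all steps of the survey pass: none is dirty, and for $j=1$ there are no boundary nodes nearby at all, by (a). So $c$ stops no later than line 5.

From now on assume that such a corner exists. By (a), $\varepsilon r>1$, and hence $j>6$.

**Lemma 3.3.** *Up to a symmetry of the grid, there are a line $\ell$ of slope in $[-1,1]$ and a subwalk $W$ of a boundary walk, within distance $51Kr$ of $z$, with the following properties. Here height means signed vertical distance above $\ell$.*

1. *Heights on $W$ lie in $[-3\varepsilon r,3\varepsilon r]$, and heights in $U$ are at least $-3\varepsilon r$. Every corner of a large hole at a node of $U$ belongs to $W$.*
2. *On any subwalk of $W$, the abscissa stays within $\varepsilon r$ of the interval between its end values.*
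3. *Consider a step of level $j-1$ or $j$ within distance $9Kr$ of $z$, starting at a point $u$ in no large hole, with $u^*\in U$. It passes or lands on $W$, and its walk stays within $\varepsilon r$ of it.*
4. *Every cell of level $j-1$ whose hub is in $U$ and within distance $8Kr$ of $z$ has its site at height at least $r'/2$.*

**Proof.** The site of level $j$ nearest to $z$ is not crooked. This gives $\ell$, and we exchange the axes if necessary.

Let $D$ be the disc of radius $50Kr$ about $z$. A *strand* is a maximal arc in $D$ of the shadow of a large hole that comes within $11Kr$ of $z$. Strands exist, are disjoint, and have heights in $[-3\varepsilon r,3\varepsilon r]$. Both ends of a strand lie on the boundary of $D$, because the pole is outside.

The subwalk corresponding to a strand satisfies property 2, since it has no peak of weight $\varepsilon r$ or more. In particular, every strand crosses $D$ from left to right.

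The upward and downward full steps from $z$ passed when $c$ was opened. They bypass only holes that are not large, and their walks cannot cross a strand. So the height of $z$ is at least $r'/2$ in absolute value. Reflect so that it is positive, and let $W$ correspond to the topmost strand.

All of $U$ lies above this strand. A corner of a large hole at a node of $U$ is joined to its own strand without crossing another, so it belongs to $W$. This proves property 1. Property 4 follows by considering the downward step from the site.

Property 3 holds because the step is not dirty, while a large hole that it meets has a distant pole and hence perimeter greater than $r$. $\square$

Consider a cell as in property 4. It can reach any crossing of two lines of level $j-1$ or $j$ that has height at least $r'$ and lies within $10^7r$ of its site. It does so by going up, across and down, at cost less than $Kr/2$. Its survey therefore includes every route of these levels from such a crossing with cost at most $Kr/2$. We call this the *survey property*.

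**Lemma 3.4.** *Let $x\in U$ be within distance $5\cdot10^6r$ of $z$. There is a connected subgraph $N_x$, with nodes in $U$ and within distance $30r'$ of $x$, that meets every path in $G$ from $x$ to distance at least $30r'$. It consists of the walks of at most two routes of level $j-1$ and cost $O_K(r')$, starting at a crossing of height at least $r'$. In particular, the survey of $c$ traverses $N_x$.*

**Proof.** Choose vertical lines of level $j-1$ on both sides of $x$, at distances between $r'$ and $3r'$. If $x$ has height at least $10r'$, choose horizontal lines in the same way. The route around the resulting rectangle passes, and its walk winds around $x$.

Otherwise choose a horizontal line of level $j-1$ between $10r'$ and $12r'$ above $x$. Follow it between the vertical lines, and follow both of those down. By Lemma 3.3, both descents land on $W$. Let $N_x$ be the resulting walk, and close it by the part of the topmost strand between the landings. By property 2, the closed curve stays at distance less than $30r'$ from $x$.

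The upward ray from $x$ has net crossing number zero with the whole strand, since $x$ is above it. By property 2, all these crossings lie between the two landings. The ray has net crossing number $\pm1$ with $N_x$. Hence the closed curve winds around $x$, and it meets $G$ only in $N_x$. $\square$

The next lemma shows that activity at a low level quickly causes activity at a high level nearby.

**Lemma 3.5.** *Suppose the body of a cell $e$ of level less than $j$ meets $N_x$. By time $\tau(e)+O_K(\Lambda r')$, some node of $U$ within distance $O_K(r')$ of $x$ either carries a fence mark of level at least $j$, or is the hub of a cell of level $j-1$ that has completed its survey.*

**Proof.** Consider an $r'\times r'$ square of grid points placed $3Kr'$ above $x$. For each charge in (3), of weight $w$, exclude the points within distance $B^2w$ of it. Since $w\ge1$, at most
$$9B^4\sum w^2<9B^{-8}r^2<(r')^2$$
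points are excluded. Let $y$ be a remaining point.

For $1\le i\le j-1$, consider a step of level $i-1$ or $i$ within distance $Kr_i$ of $y$, starting in no large hole. We claim that it passes. It lies above all nearby boundaries of large holes, so it meets no large hole. If it met another hole of diameter $w\ge r_{i-1}$, the pole would be within $Kr_i+w\le B^2w$ of $y$, which is excluded. The choice of $y$ likewise shows that the step is not dirty. For $i=1$ it meets no hole at all. This proves the claim.

From the starting crossing of $N_x$, go up and across to the site of level $j-1$ nearest to $y$. Then visit the sites nearest to $y$ at levels $j-2,\dots,0$. Each transition from level $i$ to level $i-1$ uses one line of each level and has cost $O_K(r_i)$. All these steps pass. Therefore $y\in G$ and $d(\operatorname{hub}e,y)=O_K(r')$.

Apply Lemma 2.2 to $e$ and $y$. Suppose the last cell has level $i-1\le j-2$. By the claim, it can reach a nearest site of level $i$ at cost at most $100r_i$, and the test there succeeds. So it does not restart. Its successor has higher level and, by (1), also covers $y$. Extend the sequence in this way until its level reaches at least $j-1$.

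Let $f$ be the first cell of the sequence with level at least $j-1$. The earlier sizes sum to $O_K(r')$. So the earlier cells, and also $f$ if its level is $j-1$, have hubs within graph distance $O_K(r')$ of $N_x$ and finish by time $\tau(e)+O_K(\Lambda r')$.

If $f$ has level at least $j$, its predecessor met the fence of $f$ within graph distance $Kr'$ of its own hub. If $f$ has level $j-1$, it either meets a fence of level at least $j$ in line 2, or performs its survey. $\square$

**Lemma 3.6.** *The cell $c$ does not restart.*

**Proof.** Suppose it does. Going up by between $8r$ and $12r$, and then across by at most $2r$, it reaches a site $q$ of level $j$ and height at least $6r$. The cost is less than $100r$, so Test$(q)$ is run and fails.

By Lemma 3.3, the four steps from $q$ and the upward spoke pass. Each ring either closes or has two landings on $W$, off the top side. The test must therefore fail because of the labels at two such landings. In particular, $q$ has height at most $(2\cdot10^6+1)r$.

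Descend by full steps of level $j$ from $q+(r,0)$. This route lands at a corner $a$ of $W$, whose abscissa is an odd multiple of $r$. Let $\tau_a$ be the first time any agent lands at $a$. We record two facts.

- **(A)** The survey of any cell of level $j-1$ with hub in $U$ and within $4\cdot10^6r$ of $a$ lands at $a$. This follows from the survey property, and applies in particular to $c$.
- **(B)** If the abscissa of $u$ is divisible by $2r$, then $u^*$ is more than $3r/4$ from $a$. Indeed, $u$ is at least $r$ from $a$, and a pole near $a$ belongs to a hole of diameter less than $\varepsilon r$. This applies to the hubs, anchors and first marked fence nodes of all cells of level at least $j$.

Let $I$ be the $r/8$ consecutive corners of $W$ beginning at $a$. All of them are labeled by time $\tau_a+r$.

Suppose a trail meeting $I$ has at least $\varepsilon r$ corners. By (b), its ends are more than $100Kr$ from $z$, so it contains all of $W$. No landing on $W$ starts a trail, so both landings of the test find labels of this trail. The turns between them are charges in (3), so the values of $\Phi$ differ by less than $r^2$. The test then succeeds, a contradiction.

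Thus at least $B^6/8-1$ trails start in $I$ by time $\tau_a+r$. The disc of radius $r/8$ about $a$ meets $O_K(B^4)$ steps of level $j-1$. It meets at most two lines of higher level, containing $O_K(B^2)$ relevant steps. Each step has at most one landing corner. Hence some trail in $I$ is started by a step of level at most $j-2$.

This step belongs to the survey of a cell $e$ of level at most $j-2$. We have $\tau(e)\le\tau_a+r$, and the hub of $e$ is within graph distance $Kr'$ of $I$.

Let $e_0$ be the last ancestor of $e$ whose hub $x$ is more than $r/3$ from $a$. It exists because $s$ is distant. By (B), all later cells on the path to $e$ have level less than $j$. So does $e_0$, since its child on this path either has higher level than $e_0$ or lies at one of its anchors.

The bodies along this path form a connected subgraph near $a$, so $x\in U$. By Lemma 3.4, the body of some cell $e_1$ on the path meets $N_x$. The distance from $N_x$ to the hub of $e$ is at least
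$$r/3-r/8-O_K(r')\ge r/5.$$
The sizes from $e_1$ to the parent of $e$ therefore sum to at least $r/(6K)$. Because each cell waits before opening a child,
$$\tau(e_1)\le\tau_a+r-\frac{\Lambda r}{6K}.$$

Apply Lemma 3.5 to $e_1$. Since $B$ and $\Lambda$ are large, its conclusion holds by time $\tau_a-\Lambda r/(7K)$, at a node $v\in U$ within $r/2$ of $a$. There are three cases.

**Case 1:** *A cell of level $j-1$ with hub $v$ has completed its survey.* By (A), it landed at $a$ before $\tau_a$, a contradiction.

**Case 2:** *The node $v$ carries a fence mark of level $j$.* The parent of the owner has level $j-1$ and has already completed its survey. Its hub is within graph distance $2\cdot10^4r$ of $v$. Again (A) contradicts the definition of $\tau_a$.

**Case 3:** *The node $v$ carries a fence mark of level greater than $j$.* The part of this fence marked so far is connected. By (B), its first node is more than $r/4$ from $v$. Hence this part meets $N_v$. The survey of $c$ lands at $a$ and lasts at most $\Lambda r'$ rounds, so it begins no earlier than $\tau_a-\Lambda r'$. By then the mark on $N_v$ is present. The survey finds it, and $c$ stops no later than line 6, a contradiction. $\square$

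**Theorem 3.1.** *In every mesh with faulty nodes, Algorithm Route with the deadline has time $O(h)$ and traffic $O(h+p)$. The bound remains valid if $p$ counts only nodes within distance $O(h)$ of $s$.*

**Proof.** First let $G$ be finite. We have shown that (3) fails at the site of every restarting cell. A charge is within distance $100Kr_j$ of only $O(1)$ sites of level $j-1$. Therefore, by Lemma 3.2,
$$
R=O\Bigl(\sum_{\text{charges}}\ \sum_{j\ge1}\frac{\min(w,r_j)^2}{r_j}\Bigr)
=O\Bigl(\sum_{\text{charges}}w\Bigr)=O(h+p).
$$
Lemma 3.1 and Theorem 2.1 give the result.

In general, declare all nodes outside the square of radius $10\Lambda h$ about $s$ to be faulty. This preserves $h$. The new perimeter is at most the old perimeter inside the square, plus $O(h)$. The execution on this finite instance ends by time $8\Lambda h$ and never reaches the new boundary. It is therefore also the execution on the original instance. $\square$

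For completeness, we recall the known lower bound (cf. [10, 12]). For $1\le k\le L$, join a column containing $s$ to a column containing $t$ by $k$ corridors of length $L$ on alternate rows. Block all but one corridor at the far end, and make all other nodes faulty. Then $h=\Theta(L)$ and $p=\Theta(kL)$.

Run a deterministic algorithm with every corridor blocked. It must reach the end of each corridor, since otherwise it fails when that one is open. Opening the corridor whose end is reached last forces traffic $\Omega(kL)$. Time and traffic are also always at least $h$. Together with Theorem 3.1 this gives the following.

**Corollary 3.1.** *The optimal time $\Theta(h)$ and the optimal worst-case traffic $\Theta(\min\{h+p,h^2\})$ are achieved by one deterministic algorithm. The optimal combined comparative ratio of online routing in two-dimensional faulty meshes is $\Theta(1)$.*
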